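\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Frame Dragging Breaks the Entanglement\\ of Orbiting Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the late-time quantum channel of a spin-$\frac12$ qubit launched with uncertain velocity on an arbitrary bound orbit of a Kerr black hole. The motion is taken to be geodesic, with no weak-field or slow-rotation approximation. For every $0<|a|\le M$ and every velocity density, the channel becomes entanglement breaking after a finite time and remains so. A receiver who knows the emission and detection events exactly, and both velocities to any fixed precision, still faces an entanglement-breaking channel with probability tending to one. For $a=0$, in contrast, entanglement can be transmitted at arbitrarily late times. We also compute the limiting classical capacity, which is discontinuous at $a=0$. Finally, we integrate the Wigner rotation of a radial fall at every latitude. On the equator it reaches exactly $\pi/2$ at the stationary limit for all $a\neq0$, which corrects the value $3.1828$ reported earlier.
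\end{abstract}

\section{Introduction}

A qubit carried by a satellite is useful only if its state can be recovered at the end of the flight. For a spin qubit this is partly a question about gravity, because the spin undergoes a Wigner rotation that depends on the trajectory \cite{tu1,alsing}.

A spread in momentum turns this rotation into noise. This was observed in special relativity in \cite{pst}, and later for wave packets in circular motion around static black holes \cite{tu2,esfahani}. For rotating black holes, Wigner rotations on circular equatorial paths were computed in \cite{said,robledo}. Lanzagorta \cite{lanz} treated equatorial radial falls and circular geodesics of the Kerr metric, and gave numerical bounds on the rotation angle. He noted that the rotation can be undone only when it is known exactly, which may not be the case for a real satellite.

Two further lines of work are close to ours. First, Marck \cite{marck} reduced parallel transport along any one Kerr geodesic to a quadrature. Bini, Geralico and Jantzen \cite{bgj} expressed his solution through Wigner rotations, and van de Meent \cite{meent} evaluated it with elliptic integrals. Second, Rioseco and Sarbach \cite{rs} proved that the three orbital frequencies are non-degenerate, and deduced the weak convergence of a spinless collisionless gas. We also borrow from the theory of storage rings the idea that the lasting polarization is the torus average of an invariant spin axis \cite{beh}.

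To our knowledge, the channel produced by an uncertain Kerr orbit has not been determined. Our main result, Theorem~\ref{main}, gives its limit and shows that entanglement is lost completely in finite time. The proof has three new ingredients. The spin frequency is shown not to lock to the orbital frequencies. The spin phase is shown to equidistribute over the geodesics that join two given events. And the invariant spin axis is shown to be misaligned among these geodesics, for every choice of observers. Theorem~\ref{schw} shows that the conclusion fails without frame dragging.

Section 2 recalls Wigner rotations and the facts about qubit channels that we use. Section 3 describes Kerr geodesics and establishes the properties of their frequencies. Section 4 treats the radial fall, then bound orbits, and then the resulting channel.

\section{Wigner Rotations and Qubit Channels}

We set $G=c=1$ and use signature $(-+++)$. As in \cite{lanz}, we neglect the ${\cal O}(\hbar)$ spin-curvature force. The particle follows a geodesic with 4-velocity $u$, and its spin vector $S\perp u$ is parallel transported.

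Let $U$ be the timelike leg of a tetrad. The Bloch vector of the qubit consists of the three spatial tetrad components of
\begin{equation}\label{boost}
\hat S=S+\frac{S\cdot U}{1-u\cdot U}\,(u+U),
\end{equation}
the image of $S$ under the boost that takes $u$ to $U$. The Wigner rotation $W\in SO(3)$ maps the initial Bloch vector to the final one. It equals the time-ordered product of infinitesimal rotations used in \cite{tu1,lanz}, since the intermediate boosts cancel in that product.

When the trajectory is a classical random variable, the Bloch vector is multiplied by $T=\Ex[W]$. For a receiver who holds data $Y$, the matrix is $T(Y)=\Ex[W|Y]$. Such a matrix defines a unital qubit channel. Write $\|T\|_1$ for the sum of its singular values and $\|T\|$ for the largest one.

A channel is \emph{entanglement breaking} if it yields a separable state whenever it acts on one half of a bipartite state. Equivalently, it is a measurement followed by a state preparation \cite{hsr}. We use two facts about unital qubit channels.
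\begin{itemize}
\item The channel is entanglement breaking if and only if $\|T\|_1\le1$ \cite{ruskai}.
\item Its classical capacity is $1-H_2\big(\frac{1+\|T\|}{2}\big)$, where $H_2$ is the binary entropy \cite{king}.
\end{itemize}
We denote by $\Rot_k(\alpha)$ the right-handed rotation by $\alpha$ about the $k$-th axis.

\section{The Kerr Geometry}

\subsection{Tetrads}

Let $|a|\le M$ and
\[
\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2,\qquad r_\pm=M\pm\sqrt{M^2-a^2}.
\]
For $r>r_+$, Carter's tetrad $e_0,\dots,e_3$ is dual to the orthonormal 1-forms
\[
\frac{\sqrt\Delta}{\rho}(dt-a\sin^2\theta\,d\phi),\quad
\frac{\rho\,dr}{\sqrt\Delta},\quad \rho\,d\theta,\quad
\frac{\sin\theta}{\rho}\big((r^2+a^2)d\phi-a\,dt\big).
\]
Components of 4-vectors refer to this tetrad unless stated otherwise. The hovering tetrad of \cite{lanz} is $(U,e_1,e_2,e_3')$, where
\[
U=\frac{\sqrt\Delta\,e_0-a\sin\theta\,e_3}{\rho\sqrt f},\qquad
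e_3'=\frac{\sqrt\Delta\,e_3-a\sin\theta\,e_0}{\rho\sqrt f},\qquad
f=1-\frac{2Mr}{\rho^2}.
\]
It exists outside the stationary limit surface $f=0$.

\subsection{Geodesics and Parallel Transport}

A timelike geodesic has the constants $I=(E,L,K)$: energy, axial angular momentum and Carter's constant \cite{carter}. Put
\begin{align*}
P&=E(r^2+a^2)-aL, & R&=P^2-\Delta(r^2+K),\\
D&=L/\sin\theta-aE\sin\theta, & \Theta&=K-a^2\cos^2\theta-D^2,
\end{align*}
and $Q=K-(L-aE)^2$. Then
\begin{equation}\label{u}
u=\frac1\rho\Big(\frac{P}{\sqrt\Delta},\ \pm\sqrt{\frac R\Delta},\ \pm\sqrt\Theta,\ D\Big).
\end{equation}
In Mino time, $d\lambda=d\tau/\rho^2$, we have $(dr/d\lambda)^2=R$, $(d\theta/d\lambda)^2=\Theta$ and
\begin{equation}\label{tphi}
\frac{dt}{d\lambda}=\frac{(r^2+a^2)P}{\Delta}+aD\sin\theta,\qquad
\frac{d\phi}{d\lambda}=\frac{aP}{\Delta}-aE+\frac{L}{\sin^2\theta}.
\end{equation}

Marck's theorem \cite{marck} (see also \cite{meent}) is the following. Let $p=a\cos\theta$, assume $K>p^2$, and put $\alpha=\sqrt{(K-p^2)/(K+r^2)}$. The vectors
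\begin{align}
m_1&=K^{-1/2}\big(\alpha ru^1,\ \alpha ru^0,\ -pu^3/\alpha,\ pu^2/\alpha\big),\nonumber\\
m_2&=\big(\alpha u^0,\ \alpha u^1,\ u^2/\alpha,\ u^3/\alpha\big),\label{marck}\\
\ell&=K^{-1/2}\big(-pu^1,\ -pu^0,\ -ru^3,\ ru^2\big)\nonumber
\end{align}
are orthonormal and orthogonal to $u$. The vectors $\ell$, $m_1\cos\psi-m_2\sin\psi$ and $m_1\sin\psi+m_2\cos\psi$ are parallel transported, where
\begin{equation}\label{psi}
\frac{d\psi}{d\lambda}=\sqrt K\Big(\frac{P}{K+r^2}+\frac{aD\sin\theta}{K-p^2}\Big)
=C\sqrt K\Big(\frac1{K-p^2}-\frac1{K+r^2}\Big)
\end{equation}
and $C=EK+aL-a^2E$.

Write $z=(x,u)$ with $x=(r,\theta,\phi)$. For a time-independent tetrad field, let $F(z)$ be the orthogonal matrix whose columns are the components of $\hat m_1,\hat m_2,\hat\ell$, and call its last column $n(z)$. The Wigner rotation between an initial and a final point is then
\begin{equation}\label{W}
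W=F(z_f)\,\Rot_3(\psi_i-\psi_f)\,F(z_i)^T .
\end{equation}

\subsection{Bound Orbits and Their Frequencies}

Let $\B$ be the open set of $I$ with $0<E<1$, $L\ne0$ and $Q>0$ for which $R$ has simple zeros $r_a>r_p>r_+$, with $R>0$ between them and $P(r_p)>0$. A \emph{bound orbit} is a geodesic with $I\in\B$ and $r_p\le r\le r_a$. Up to a set of measure zero, these are all the timelike geodesics that stay in a spatially compact part of the exterior \cite{wilkins,rs}.

Call $I$ \emph{marginal} if $E=1$, $L\neq0$, $Q>0$, and the largest zero $r_p$ of the cubic $R$ is simple, with $r_p>r_+$ and $P(r_p)>0$.

\begin{lemma}\label{conn}
On every bound orbit $K>a^2\cos^2\theta$. Every connected component of $\B$ contains the half $E<1$ of a ball around each point of a path of marginal points on which $K\to\infty$ with $L$ fixed.
\end{lemma}

\begin{proof}
We have $R(0)=-a^2Q\le0$ and $R(r_\pm)\ge0$. Hence, if $R(r_*)<0$ at some $r_*>r_+$, then $R$ has at least two zeros in $[0,r_*)$, counted with multiplicity. (A zero at $r_-=r_+$ is double.) In particular, all four zeros of $R$ are real on $\B$.

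Suppose $K=a^2\cos^2\theta$ at some point of the orbit. Then $D=0$ there, which gives $P=E(r^2+K)$ as a polynomial in $r$. So $r^2+K$ divides $R$. This is impossible, because $K>0$ and the zeros are real.

Now start from $I\in\B$ and follow the path
\[
\Big(\frac{E}{\sqrt{1-s}},\ \frac{L}{\sqrt{1-s}},\ \frac{K+sr_p^2}{1-s}\Big),\qquad 0\le s\le1-E^2 .
\]
Its radial polynomial is $[R+s\Delta(r^2-r_p^2)]/(1-s)$. Thus $r_p$ remains a zero with positive slope, and $Q$ and $P(r_p)$ remain positive. Two zeros lie below $r_p$. Before the endpoint the leading coefficient is negative, so there is exactly one zero above $r_p$ and the path stays in $\B$. The endpoint is marginal.

Next increase $K$, which subtracts a positive multiple of $\Delta$ from $R$. The cubic becomes negative at the old $r_p$, so it has two zeros below that point and one simple zero above it. As $P$ increases with $r$, the constants remain marginal. By the same count of zeros, all points with $E<1$ near a marginal point lie in $\B$. These half-balls overlap along the path, so they lie in one component.
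\end{proof}

On a bound orbit $r$ is periodic in $\lambda$. So is $\zeta=\cos\theta$, which obeys
\[
(d\zeta/d\lambda)^2=(1-\zeta^2)\big(Q-a^2(1-E^2)\zeta^2\big)-L^2\zeta^2
\]
and has simple turning points in $(-1,1)$. Let $q_r,q_\theta$ be the phases of these motions, with constant rates $\Upsilon_r,\Upsilon_\theta$.

For $X=t,\phi,\psi$, the rate $dX/d\lambda$ is a function of $r$ plus a function of $\theta$. Therefore $X=\Upsilon_X\lambda+\tilde X(q_r,q_\theta)+\mathrm{const}$, with $\tilde X$ periodic and of mean zero \cite{dh,meent}. All these quantities are analytic in $I\in\B$, because the turning points are simple and no denominator vanishes. Define
\[
\omega=(\omega_r,\omega_\theta,\omega_\phi)=(\Upsilon_r,\Upsilon_\theta,\Upsilon_\phi)/\Upsilon_t,\qquad
\nu=\Upsilon_\psi/\Upsilon_t,
\]
\[
w=(q_r,\ q_\theta,\ \phi-\tilde\phi)+\omega\,\tilde t .
\]
Then $dw/dt=\omega$. The map $(q_r,q_\theta,\phi)\mapsto w$ is homotopic to the identity and has Jacobian $\Upsilon_t^{-1}dt/d\lambda>0$. So it is a diffeomorphism of the torus $\mathbb T^3$, and we may write $z=(I,w)$.

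With $G=F\,\Rot_3(\nu\tilde t-\tilde\psi)$, formula (\ref{W}) between times $0$ and $t$ becomes
\begin{equation}\label{floquet}
W_t=G(z_t)\Rot_3(-\nu t)G(z_0)^T
=n(z_t)n(z_0)^T+\mathrm{Re}\big[e^{i\nu t}V(z_0,z_t)\big].
\end{equation}
The matrix function $V$ is bounded, and it is continuous if the tetrad is.

\begin{lemma}\label{freq}
If $a\ne0$, then on an open subset of $\B$ of full measure
\begin{equation}\label{nd}
\det\frac{\partial\omega}{\partial I}\ne0\qquad\text{and}\qquad\nabla_\omega\nu\notin\Z^3 .
\end{equation}
If $a=0$, then $(\omega_\theta-\nu)/\omega_r\notin\Z$ for almost every $I$.
\end{lemma}

For $|a|<M$ the first condition in (\ref{nd}) is due to Rioseco and Sarbach \cite{rs}. The computation needed for the second also gives the first, including at $|a|=M$.

\begin{proof}
Set $M=1$ and $(\eta_\theta,\eta_\phi,\eta_\psi)=(\omega_\theta,\omega_\phi,\nu)/\omega_r$. These ratios do not involve $\Upsilon_t$. With $v=1/r$ and $J^2=Q+L^2$,
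\[
\Big(\frac{dv}{d\lambda}\Big)^2=E^2-1+2v-\big(J^2+a^2(1-E^2)\big)v^2+2Kv^3-a^2Qv^4 .
\]
At a marginal point the turning points $0$ and $1/r_p$ are simple, and the rates of $\phi$ and $\psi$ are analytic at $v=0$. Hence the three ratios extend analytically across marginal points. Also $\omega_r\to0$ there, since $r_a\to\infty$ and $|dr/dt|\le1$.

At $E=1$ put $\epsilon=1/J$, $c=L/J$, $\sigma=\mathrm{sgn}\,L$, $s=J\lambda$ and $v=\epsilon^2\xi$. Then $K=J^2-2acJ+a^2$ and $C=J(J-ac)$. Up to a shift of $s$, the polar motion is $\zeta=\sqrt{1-c^2}\cos s$. For large $J$ its averages are
\[
\Big\langle\frac{L}{1-\zeta^2}\Big\rangle=\sigma J,\qquad
\Big\langle\frac{C\sqrt K}{K-a^2\zeta^2}\Big\rangle=\frac{C}{\sqrt{K-a^2(1-c^2)}}=J .
\]
The radial equation is
\[
(d\xi/ds)^2=2\xi-\xi^2+2\mu\xi^3-a^2(1-c^2)\epsilon^4\xi^4,\qquad
\mu=\epsilon^2(1-2ac\epsilon+a^2\epsilon^2).
\]
Thus $\xi''+\xi=1+3\mu\xi^2+O(\epsilon^4)$, the usual equation of perihelion advance. Its period is $2\pi(1+3\mu)+O(\epsilon^4)$, and $\xi=1-\cos s+O(\epsilon^2)$ over one period. From (\ref{tphi}) and (\ref{psi}) we get
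\begin{align}
\eta_\theta&=1+3\epsilon^2-6ac\,\epsilon^3+O(\epsilon^4),\nonumber\\
\eta_\phi-\sigma\eta_\theta&=\frac{a\epsilon}{2\pi}\oint\frac{2v-aLv^2}{1-2v+a^2v^2}\,ds
=2a\epsilon^3-\tfrac32a^2c\,\epsilon^4+O(\epsilon^5),\label{exp}\\
\eta_\theta-\eta_\psi&=\frac{\epsilon C\sqrt K}{2\pi}\oint\frac{v^2\,ds}{1+Kv^2}
=\tfrac32\epsilon^2+O(\epsilon^3).\nonumber
\end{align}
These functions are analytic in $(\epsilon,c)$ near $\{0\}\times[-1,1]$, so the expansions are uniform and can be differentiated. By Lemma~\ref{conn} they apply at the boundary of every component of $\B$.

Let $a\neq0$. For small $\epsilon$,
\[
\frac{\partial(\eta_\theta,\eta_\phi)}{\partial(\epsilon,c)}
=-9a^2\epsilon^5+36a^2\epsilon^5+O(\epsilon^6)\ne0,
\]
so $(E,\eta_\theta,\eta_\phi)$ are coordinates near such a marginal point. If $\det\partial\omega/\partial I$ vanished on the whole component, $\omega_r$ would be independent of $E$ in these coordinates. But $\omega_r$ is positive and tends to zero as $E\to1$. The determinant is therefore a nonzero analytic function, and its zeros form a null set.

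Suppose $\nabla_\omega\nu=k\in\Z^3$ on a set of positive measure. By analyticity, $\nu-k\cdot\omega$ is constant on a component. The constant is zero, since all four frequencies vanish at marginal points. Hence $\eta_\psi=k_r+k_\theta\eta_\theta+k_\phi\eta_\phi$. The terms of order $\epsilon^2$ give $\frac32=3(k_\theta+\sigma k_\phi)$, which has no integer solution. This proves (\ref{nd}) almost everywhere, and the conditions are open.

For $a=0$, the last line of (\ref{exp}) shows that the analytic function $\eta_\theta-\eta_\psi$ is not constant on any component. So it is an integer only on a null set.
\end{proof}

\section{Qubits in Kerr Spacetime}

\subsection{Radial Fall at Any Latitude ($E=1$, $L=Q=0$)}

For these constants $\Theta\equiv0$, and the particle falls from rest at infinity at a fixed $\theta\in(0,\pi)$. We take $a>0$, since the other sign is the mirror image. Put $\varpi=\sqrt{r^2+a^2}$, and define $\theta'$ by $\sin\theta'=r\sin\theta/\rho$ and $\cos\theta'=\varpi\cos\theta/\rho$.

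\begin{theorem}\label{fall}
The Wigner rotation from infinity to radius $r$ is
\[
W=\Rot_2(A)\,\Rot_3(\theta-\theta'),\qquad 0\le A<\pi/2,
\]
where, in the hovering tetrad and in Carter's tetrad respectively,
\[
\sin A=\frac{a\sin\theta}{\rho}\sqrt{\frac{2Mr}{\Delta}},\qquad\qquad
\sin A=\frac{a\sin\theta\sqrt{2Mr}}{\varpi^2+\rho\sqrt\Delta}.
\]
Let $\Omega$ be the rotation angle of $W$, and let $0<a\le M$.
\begin{enumerate}
\item In the hovering tetrad, on the equator, $\Omega<\pi/2$ and $\Omega\to\pi/2$ at the stationary limit. At every latitude $\Omega<\pi/2+0.004$.
\item In Carter's tetrad, on the equator, $\Omega<\pi/4$ and $\Omega\to\arctan(a/r_+)$ at the horizon. This limit is $\pi/4$ when $a=M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $K=a^2$ and $C=0$, so $\psi$ is constant. The velocity is
\[
u=\rho^{-1}\big(\varpi^2/\sqrt\Delta,\ -\varpi\sqrt{2Mr/\Delta},\ 0,\ -a\sin\theta\big).
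\]
With the unit vector $N=(-\sqrt{2Mr},\varpi,0,0)/\sqrt\Delta$, equation (\ref{marck}) gives
\[
m_1=N\sin\theta'+e_2\cos\theta',\qquad \ell=-N\cos\theta'+e_2\sin\theta' .
\]
For both observers $\hat e_2=e_2$. For the hovering observer,
\[
-u\cdot U=\frac1{\sqrt f},\qquad N\cdot U=\frac{\sqrt{2Mr}}{\rho\sqrt f},\qquad
u\cdot e_3'=\frac{(1-f)a\sin\theta}{\sqrt{\Delta f}},
\]
and (\ref{boost}) gives
\[
\hat N=\varpi\sqrt{\frac f\Delta}\;e_1-\frac{a\sin\theta}{\rho}\sqrt{\frac{2Mr}\Delta}\;e_3' .
\]
For Carter's observer, (\ref{boost}) gives
\[
\hat N=\frac{\varpi(\rho+\sqrt\Delta)\,e_1-a\sin\theta\sqrt{2Mr}\,e_3}{\varpi^2+\rho\sqrt\Delta}.
\]
In both cases $\hat N$ has components $(\cos A,0,-\sin A)$. So $F$ is $\Rot_2(A)\Rot_3(-\theta')$ times a constant matrix. At infinity $A=0$ and $\theta'=\theta$, and (\ref{W}) yields the formula for $W$.

The two rotation axes are perpendicular, so
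\[
\cos\frac\Omega2=\cos\frac A2\,\cos\frac{\theta-\theta'}2 .
\]
On the equator $\Omega=A$. In the hovering tetrad, $\cos A=\varpi\sqrt{f/\Delta}$ tends to zero at the stationary limit, where $\Delta=a^2\sin^2\theta>0$. Outside that surface $r\ge a(1+\sin\theta)$, and so
\[
|\sin(\theta-\theta')|=\frac{(\varpi-r)\sin\theta|\cos\theta|}{\rho}
\le\frac{\sin\theta}{2(1+\sin\theta)^2}\le\frac18 .
\]
Hence $\cos\Omega\ge-\sin^2\frac{\theta-\theta'}2\ge-\frac12\big(1-\frac{\sqrt{63}}8\big)>-0.00393$, which proves the first statement.

In Carter's tetrad, $2Mr\le\varpi^2$ and $r>a$ give $\sin A\le a/\varpi<1/\sqrt2$. At the horizon $\Delta=0$ and $2Mr=\varpi^2$, so $\sin A\to a/\varpi$ on the equator.
\end{proof}

Reference \cite{lanz} reports a maximal equatorial angle of about $3.1828$ in the same hovering tetrad. The discrepancy is due to a sign. With the Lorentz generators $\lambda^i{}_j$ listed there, $r_s=2M$, and the hovering-frame components of the inward velocity, one finds
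\[
\lambda^1{}_0\,u^3=\lambda^3{}_0\,u^1=-\frac{ar_s^2(r^2+a^2)}{2r^4\Delta f}.
\]
The infinitesimal Wigner rotation contains the difference of these terms, whereas the formula printed in \cite{lanz} contains the sum of their moduli. The correct rate is
\[
\vartheta^1{}_3=\lambda^1{}_3=\frac{ar_s(3r^2-2rr_s+a^2)}{2r^3\Delta\sqrt f}.
\]
This equals $dA/d\tau$, which is an independent check of Theorem~\ref{fall}.

\subsection{Uncertain Bound Orbits}

We now launch the qubit at $t=0$ from a random point $z_0=(x_0,u_0)$ and read it at time $t$. We assume the following.
\begin{enumerate}
\item The orbit is almost surely bound, and $u_0$ has a probability density conditional on $x_0$. The law of $x_0$ is arbitrary, so a point source is allowed.
\item The tetrad field is time independent, and continuous on the region filled by the orbits.
\item The receiver may obtain a \emph{record} $y$ from a countable set, with a measurable likelihood $\pi(y|z_0,z_t)$. The function $\pi$ does not depend on $t$. It is continuous in its last argument outside a fixed closed null set $\mathcal N$ of phase space.
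\end{enumerate}
For example, $y$ may contain both velocities rounded to a fixed number of digits, together with any digitized tracking data from a fixed initial period.

Define a \emph{limiting ensemble} as follows. Draw $z_0=(I,w_0)$ as before, draw $w'$ uniformly and independently on $\mathbb T^3$, and put $z'=(I,w')=(x',u')$. Then draw $y$ from $\pi(y|z_0,z')$.

Weak convergence to this ensemble would not allow us to condition on the exact point of detection. We need convergence in total variation.

\begin{lemma}\label{mix}
Let $a\ne0$ and condition on $x_0$. Let $h(z_0,z)$ be bounded and measurable, and continuous in $z\notin\mathcal N$. For $j\in\{0,\pm1\}$,
\[
\Ex\big[h(z_0,z_t)\,e^{ij\nu t};\ x_t\in dx\big]\ \longrightarrow\
\delta_{j0}\,\Ex\big[h(z_0,z');\ x'\in dx\big]
\]
in total variation as $t\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{u}), the constants $I$ are coordinates for $u_0$ once the signs of $u_0^1$ and $u_0^2$ are fixed. We treat the four choices separately. Then $I$ has an integrable density $g$ on an open set $\mathcal O\subset\B$, and $w_0(I)$ is smooth there.

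For a function $H(I,w)$, let $\mathcal M_t^j[H]$ be the image of the measure
\[
H(I,w_0+\omega t)\,e^{ij\nu t}\,dI
\]
under $I\mapsto x_t$. Let $\mathcal M[H]$ be the image of $H\,dI\,dw/(2\pi)^3$ under $(I,w)\mapsto x$. We must show that $\mathcal M_t^j[H]\to\delta_{j0}\mathcal M[H]$ for $H=gh$. Let $\mathcal G\subset\mathcal O\times\mathbb T^3$ be the set of points outside $\mathcal N$ at which (\ref{nd}) holds and $u^1u^2\ne0$. It is open and has full measure.

\emph{Step 1: $H\in C_c^\infty(\mathcal G)$.} By a partition of unity, we may assume that $H$ is supported in a small product patch on which $(\omega,x)$ are coordinates, and on which one derivative $\partial\nu/\partial\omega_l$ stays away from $\Z$. Write $H\,dI\,dw=\bar H(\omega,x)\,d\omega\,dx$. Lift the angles to $\mathbb R^3$ and put $\beta(\omega,x)=w_0(\omega)-w(\omega,x)$. Extend $\beta$ and $\nu$ to smooth functions of compact support, without changing them near the support of $\bar H$.

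The particle is at $x$, within this patch, when
\[
t\omega+\beta(\omega,x)=2\pi m\qquad\text{for some }m\in\Z^3 .
\]
For large $t$, the contraction principle gives exactly one solution $\omega^{(m)}(x)$ for each $m$. By a change of variables, $\mathcal M_t^j[H]$ has the density
\[
d_t(x)=\sum_m\frac{\bar H\,e^{ij\nu t}}{|\det(t\mathbf 1+\partial_\omega\beta)|}\bigg|_{\omega=\omega^{(m)}(x)} .
\]
Put $o_m=2\pi m/t$. Uniformly in $m$ and $x$,
\begin{align*}
\omega^{(m)}&=o_m-\beta(o_m,x)/t+O(t^{-2}),\\
t\nu(\omega^{(m)})&=t\nu(o_m)-(\beta\cdot\nabla\nu)(o_m,x)+O(t^{-1}).
\end{align*}
Only $O(t^3)$ terms are nonzero. With $\bar H_j=\bar He^{-ij\beta\cdot\nabla\nu}$ and $\chi_m=e^{ijt\nu(o_m)}$, it follows that
\begin{equation}\label{sum}
d_t(x)=t^{-3}\sum_m\bar H_j(o_m,x)\,\chi_m+O(t^{-1}).
\end{equation}
For $j=0$ this is a Riemann sum. It converges uniformly to $(2\pi)^{-3}\int\bar H\,d\omega$, which is the density of $\mathcal M[H]$.

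For $j=\pm1$, let $m^+$ be $m$ with its $l$-th entry increased by one. Then
\[
\chi_{m^+}-\chi_m=\big(e^{2\pi ij\,\partial_l\nu(o_m)}-1\big)\chi_m+O(t^{-1}).
\]
The function $B=\bar H_j/(e^{2\pi ij\,\partial_l\nu}-1)$ is smooth and has compact support. The sum in (\ref{sum}) equals $\sum_mB(o_m,x)(\chi_{m^+}-\chi_m)+O(t^2)$. Neighbouring values of $B$ differ by $O(t^{-1})$, so summation by parts bounds this by $O(t^2)$. Thus $d_t=O(t^{-1})$. All the $d_t$ are supported in one compact set, so in both cases the convergence holds in total variation.

\emph{Step 2: $H=gh$.} The total variations of $\mathcal M_t^j[H]$ and $\mathcal M[H]$ are at most $\int\sup_w|H|\,dI$. Step 1 therefore extends to the closure of $C_c^\infty(\mathcal G)$ in this norm.

Given $\delta>0$, choose $\kappa\in C_c^\infty(\mathcal G)$ with $0\le\kappa\le1$ and $\int g(1-\kappa)\,dI\,dw<(2\pi)^3\delta$. The functions $\kappa gh$ and $\kappa g$ are continuous in $w$ and compactly supported in $\mathcal G$. By mollification, both lie in the closure. The remainder $(1-\kappa)gh$ contributes a total variation of at most
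\[
\sup|h|\,\Big(\int g\,dI-\int d\mathcal M_t^0[\kappa g]\Big).
\]
This has a limit of at most $\delta\sup|h|$, and $\mathcal M[(1-\kappa)gh]$ obeys the same bound. Let $\delta\to0$.
\end{proof}

By (\ref{floquet}), the candidate for the limiting channel is
\[
T_\infty(x_0,x',y)=\Ex\big[n(z')\,n(z_0)^T\,\big|\,x_0,x',y\big].
\]
Clearly $\|T_\infty\|_1\le1$. To obtain a statement at finite time we need strict inequality.

\begin{lemma}\label{strict}
For every tetrad field, $\|T_\infty(x_0,x',y)\|_1<1$ almost surely in the limiting ensemble.
\end{lemma}

\begin{proof}
Let $\bar u$ be $u$ with the sign of $u^2$ reversed. We first show that, for every observer $U$,
\begin{equation}\label{flip}
u^2\ne0\quad\Longrightarrow\quad n(x,u)\ne n(x,\bar u).
\end{equation}
The two velocities have the same $K$, so (\ref{marck}) gives $\ell(u)-\ell(\bar u)=2K^{-1/2}ru^2e_3$. If the images under (\ref{boost}) were equal, $e_3$ would lie in the span of $u+U$ and $\bar u+U$. This is the span of $e_2$ and $u+U$. But $u+U$ has a positive $e_0$ component, while $e_2$ and $e_3$ have none. This proves (\ref{flip}).

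Given $x_0$, the pair $(I,x')$ has a density. So, almost surely, $\sin\theta'\ne\sin\theta_0$ and $I$ has a density conditional on $(x_0,x',y)$. (In this proof primes refer to $x'$.) Fix such a triple and suppose that $\|T_\infty\|_1=1$. Since
\[
\|T_\infty\|_1=\max_{O\in O(3)}\Ex\big[n(z')\cdot O\,n(z_0)\,\big|\,x_0,x',y\big],
\]
there is a fixed matrix $O$ for which, with conditional probability one,
\begin{equation}\label{align}
\sqrt K\,n(x',u')=O\,\sqrt K\,n(x_0,u_0).
\end{equation}
For some choice of the four signs in (\ref{u}) at the two points, (\ref{align}) then holds on a set of $I$ of positive measure. By analyticity it holds on a ball.

Both sides of (\ref{align}) are rational functions of $E$, $L$ and the square roots of the four polynomials
\[
R(r_0),\ R(r'),\ \Theta(\theta_0),\ \Theta(\theta')\ \in\ \mathbb R[E,L,K].
\]
Up to a constant factor, each is monic of degree one in $K$, and hence irreducible. In this normalization $\Theta(\theta')$ has constant term $-a^2\cos^2\theta'$, while the radial polynomials have constant terms $r_0^2$ and $r'^2$. It differs from $\Theta(\theta_0)$ in the coefficient of $L^2$. So no product of $\Theta(\theta')$ with some of the other three is a square.

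It follows that $\sqrt{\Theta(\theta')}$ is not in the field generated over $\mathbb R(E,L,K)$ by the other three roots. Reversing its sign is therefore a field automorphism that fixes them. Applied to (\ref{align}), it gives $n(x',\bar u')=O\,n(x_0,u_0)=n(x',u')$, which contradicts (\ref{flip}).
\end{proof}

\subsection{Loss of Entanglement}

\begin{theorem}\label{main}
Let $0<|a|\le M$, and let assumptions 1--3 hold.
\begin{enumerate}
\item Let $T_t(x_0,x_t,y)=\Ex[W_t|x_0,x_t,y]$ describe the channel for a receiver who knows both events and the record. Then
\[
p_t:=\Pr\big(\|T_t(x_0,x_t,y)\|_1\ge1\big)\longrightarrow0 .
\]
This channel is entanglement breaking with probability at least $1-p_t$.
\item For every value $y$ whose probability does not tend to zero,
\[
\Ex[W_t|y]\longrightarrow\Ex\big[n(z')\,n(z_0)^T\big|y\big],
\]
and the channel $\Ex[W_t|y]$ is entanglement breaking for all sufficiently large $t$. In particular, there is a finite $t_*$ such that the channel $\Ex[W_t]$ is entanglement breaking for every $t\ge t_*$.
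\end{enumerate}
\end{theorem}

\begin{proof}
Condition on $x_0$. Let $\mathcal P_t$ be the law of $(x_t,y)$, and let $\mathcal P$ be the law of $(x',y)$ in the limiting ensemble. Apply Lemma~\ref{mix} to $\pi(y|\cdot)$ and to its products with the terms of (\ref{floquet}). For each $y$ we obtain
\[
\mathcal P_t\to\mathcal P,\qquad T_t\,\mathcal P_t\to T_\infty\mathcal P
\]
in total variation. The convergence also holds jointly in $(x,y)$, because these are probability measures and the matrices are bounded. Writing
\[
(T_t-T_\infty)\mathcal P_t=(T_t\mathcal P_t-T_\infty\mathcal P)+T_\infty(\mathcal P-\mathcal P_t),
\]
we find $\int\|T_t-T_\infty\|_1\,d\mathcal P_t\to0$. For $\delta>0$, Markov's inequality gives
\[
\mathcal P_t(\|T_t\|_1\ge1)\le\mathcal P_t(\|T_\infty\|_1>1-\delta)+\frac1\delta\int\|T_t-T_\infty\|_1\,d\mathcal P_t .
\]
The right side tends to $\mathcal P(\|T_\infty\|_1>1-\delta)$. By Lemma~\ref{strict} this tends to zero with $\delta$. Dominated convergence in $x_0$ proves the first statement.

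Now integrate the same two limits over $x$ and $x_0$ at fixed $y$. The probability of $y$ converges, and if its limit is positive then $\Ex[W_t|y]\to\Ex[T_\infty|y]$. By convexity and Lemma~\ref{strict}, this matrix has trace norm less than one. Hence $\|\Ex[W_t|y]\|_1<1$ for all large $t$. A constant record gives the last assertion.
\end{proof}

After $t_*$, an EPR pair of which this qubit is one half is in a separable state. No choice of measurement directions then violates a Bell inequality. This differs from the case of a known orbit \cite{tu1,lanz}, where rotating the directions restores the maximal violation.

For the informed receiver of the first statement, the quantum capacity is at most $p_t$, even with free two-way classical communication. Indeed, the sender can simulate the channel by sampling $(x_0,x_t,y)$ and announcing it. A noiseless qubit has to be sent only when the conditional channel is not entanglement breaking.

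\subsection{The Schwarzschild Case ($a=0$)}

From now on we use Carter's tetrad with \emph{Cartesian axes}. This means that Bloch vectors are converted from spherical to Cartesian components by the Euclidean formulas, such as $s_z=s^1\cos\theta-s^2\sin\theta$. For $a=0$ this is the hovering frame aligned with the distant stars.

\begin{theorem}\label{schw}
Let $a=0$, and let assumption 1 hold.
\begin{enumerate}
\item At every time, $\|T_t(x_0,x_t,y)\|=1$ whenever $x_0$ and $x_t$ are not collinear with the centre.
\item There is a compact set $\mathcal K\subset\B$, of probability arbitrarily close to one, such that the channel $\Ex[W_t|I\in\mathcal K]$ fails to be entanglement breaking at arbitrarily late times.
\end{enumerate}
\end{theorem}

The indicator of $\mathcal K$ is an admissible record. So the second part of Theorem~\ref{main} fails at $a=0$ for every launch distribution.

\begin{proof}
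The orbits are planar, and by (\ref{marck}) the vector $n$ is the constant unit normal of the plane. Thus $W_t$ is a rotation about $n$ by some angle $\Omega_t$. Two non-collinear positions determine the axis, which proves the first statement.

By Lemma~\ref{freq} we can choose $\mathcal K$ so that $(\omega_\theta-\nu)/\omega_r\notin\Z$ on it. The angle swept in the orbital plane is the increment of $q_\theta$. The functions $\tilde t$ and $\tilde\psi$, and the angle between $\hat m_1$ and the radial direction, depend only on $I$ and $w_r$. Equation (\ref{W}) therefore gives
\[
\Omega_t=(\omega_\theta-\nu)t+\gamma(I,w_r+\omega_rt)-\gamma(I,w_r),
\]
where $w_r$ is the initial radial angle and $e^{i\gamma}$ is smooth and periodic. Expanding $e^{i\gamma}$ in a Fourier series, we obtain
\[
\varphi(t):=\Ex[\cos\Omega_t|I\in\mathcal K]=\int e^{i\xi t}\,d\mu(\xi).
\]
Here $\mu$ is a finite complex measure carried by the values $\pm(\omega_\theta-\nu+k\omega_r)$, with $k\in\Z$ and $I\in\mathcal K$. It vanishes on an interval around zero. Since the trace norm of the channel matrix is at least its trace $1+2\varphi(t)$, it suffices to show that $\varphi(t)>0$ for arbitrarily large $t$.

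Oscillation of functions with a spectral gap is a classical phenomenon \cite{en}, and we give a short argument for the case needed. Suppose that $\varphi\le0$ for all large $t$. For $\mathrm{Re}\,s>0$ its Laplace transform is
\[
\Phi(s)=\int\frac{d\mu(\xi)}{s-i\xi}.
\]
This function is holomorphic on the plane with two imaginary half-lines removed, a connected set that contains the real axis. By Landau's theorem \cite{widder}, the Laplace transform of a function of eventually constant sign is singular at its abscissa of convergence, if that is finite. So the abscissa is $-\infty$, and $\Phi$ extends to an entire function. It then has no jump across the imaginary axis, and Stieltjes inversion gives $\mu=0$. This contradicts $\varphi(0)=1$.
\end{proof}

\subsection{Surviving Classical Information}

Let $\bar n_z(I)$ be the average of $n_z(I,w)$ over $w$. Let $\Gamma(I)$ be the maximum of the Lorentz factor $u^0$ on the same torus.

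\begin{corollary}\label{cap}
Let $0<|a|\le M$. With Cartesian axes and no record,
\[
\Ex[W_t]\longrightarrow \hat z\,b^T,\qquad b=\Ex[\bar n_z(I)\,n(z_0)],
\]
where $\hat z$ is the unit vector along the symmetry axis. The classical capacity tends to $1-H_2\big(\frac{1+|b|}2\big)$. Moreover,
\[
\Big|\bar n_z-\frac{L}{\sqrt K}\Big|\le\frac{3|a|\,\Gamma}{\sqrt K}.
\]
\end{corollary}

\begin{proof}
In the limiting ensemble, $\phi'$ is uniform and independent of $z_0$ and of the radial and polar phases of $z'$. A shift of $\phi'$ rotates $n(z')$ about $\hat z$. Hence $\Ex[n(z')|z_0]=\bar n_z\hat z$. The two limits now follow from Theorem~\ref{main} and the capacity formula of Section 2.

By (\ref{marck}), $\sqrt K\,\ell=r(0,0,-u^3,u^2)-p\,(u^1,u^0,0,0)$. The boost (\ref{boost}) fixes the first vector, whose $z$ component is $ru^3\sin\theta$. The second is orthogonal to $u$ and has length at most $|a|u^0$, which the boost preserves. Also $L=\rho u^3\sin\theta+aE\sin^2\theta$ and $0\le\rho-r\le|a|$. Together these give
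\[
|\sqrt K\,n_z-L|\le|a|\,(u^0+|u^3|+E)\le3|a|\Gamma .\qedhere
\]
\end{proof}

As the launch distribution shrinks to a point, $|b|$ tends to $|\bar n_z|$. For distant orbits of inclination $\iota$ we have $\Gamma\to1$, $a/\sqrt K\to0$ and $L/\sqrt K\to\cos\iota$. In these limits, taken after $t\to\infty$, the capacity is
\[
1-H_2\big(\cos^2(\iota/2)\big)\qquad\text{for every }a\ne0 .
\]
It is one bit for equatorial orbits and zero for polar orbits.

For $a=0$, suppose that the orbital normals lie within an angle $\delta<\pi/4$ of a unit vector $n_*$. Then $n_*\cdot W_tn_*\ge\cos2\delta$, so $\|\Ex[W_t]\|\ge\cos2\delta$ at all times. A narrow source therefore retains almost one bit at every inclination, and the late-time capacity of inclined orbits is discontinuous at $a=0$.

\section{Conclusions}

We have extended the analysis of qubits in Kerr spacetime from two families of equatorial geodesics to radial falls at all latitudes and to uncertain bound orbits of any eccentricity and inclination. For the fall, the Wigner rotation is elementary, and its sharp equatorial bound in the hovering frame is $\pi/2$. For bound orbits, any amount of frame dragging makes the channel permanently entanglement breaking after a finite time, however narrow the velocity density. What remains is classical information carried by Marck's axis. In Schwarzschild spacetime, entanglement can still be transmitted at arbitrarily late times.

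These results hold in the geodesic approximation, for a classical mixture of trajectories. The time $t_*$ depends on $a$ and on the launch distribution, and we have not estimated it. Theorem~\ref{main} does not cover side information that sharpens as the flight goes on, such as continued tracking or the reading of an on-board clock. It shows that some such resource, or an encoding in several particles, is needed to preserve entanglement in orbit indefinitely.

\end{document}
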